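\documentclass[12pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\D}{\mathcal D}
\newcommand{\G}{\mathcal G}
\newcommand{\Hh}{\mathcal H}
\newcommand{\I}{\mathcal I}
\newcommand{\Oo}{\mathcal O}
\newcommand{\U}{\mathcal U}
\newcommand{\V}{\mathcal V}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\sy}{\mathfrak s}
\newcommand{\ty}{\mathfrak t}
\newcommand{\eps}{\varepsilon}
\newcommand{\id}{\mathrm{id}}

\begin{document}

\title[Onset of Freeness]{Onset of Freeness for\\ Lie Pseudogroup Actions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
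Olver and Pohjanpelto showed that local freeness and freeness of the action of a Lie pseudogroup $\G$ on the submanifold jet spaces $J^n$ each persist under prolongation. We prove that the first property produces the second: unless $\G$ can bend submanifolds arbitrarily in some fixed normal direction, local freeness in order $n$ implies freeness on a residual set in order $n+2$, and this order is optimal. More generally, an injective symbol and isotropy of dimension at most $d$ in order $n$ give generic freeness in order $n+d+2$. For such pseudogroups, eventual freeness thereby becomes a question of linear algebra.
\end{abstract}

\maketitle

\section{Introduction}

The equivariant method of moving frames, introduced for Lie groups in \cite{FO} and extended to Lie pseudogroups in \cite{OP08,OP09}, constructs the differential invariants of a pseudogroup $\G$ acting on the $p$-dimensional submanifolds of a manifold $M$. Its standing hypothesis, also in the recent work \cite{OSV,OV}, is that the prolonged action on some submanifold jet space $J^n$ be free. This means that the identity is the only $n$-jet of a transformation in $\G$ that fixes the submanifold jet at hand. When these isotropy jets merely form a discrete group, the action is locally free, and the resulting moving frames are only locally equivariant. Local freeness is a rank condition and is easily tested. Discrete isotropy, on the other hand, is invisible to infinitesimal methods; it is one source of the sign ambiguities and radicals in classical differential invariants, cf.~\cite{Kr}.

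Let $n^*$ be the order of the determining equations of $\G$. Olver and Pohjanpelto, \cite{OP09,OP12}, proved that local freeness at a jet of order $n\geq n^*$ is inherited by all the jets above it, and that the same is true of freeness when $n\geq n^*+1$. Another approach to persistence, in the analytic category, is due to Arnaldsson, \cite{Arn}. These theorems do not say whether, or when, a locally free action becomes free, nor whether an action with continuous isotropy ever becomes locally free. For transitive algebraic pseudogroups the singularities of the action are known to stabilize in some finite order, \cite{KL16}, but eventual freeness has remained a hypothesis to be verified case by case.

More is known for a finite dimensional Lie group in which no element other than the identity fixes an open set pointwise. By the stabilization theorem, \cite{Ov,O00}, its action becomes locally free on a dense open set of jets. Olver conjectured that it becomes free on an open set. Adams disproved this, \cite{Ad15}, while Adams and Olver, \cite{AO}, for analytic actions of connected groups, and Adams, \cite{Ad16}, in general, proved freeness on a residual set in a sufficiently high order.

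The main contribution of this paper, Theorem \ref{T:onset}, is a quantitative theorem of this kind for Lie pseudogroups. It assumes that $\G$ has no \emph{flexible directions}, that is, no fixed normal direction in which its symbol can bend a submanifold by an arbitrary function. This is automatic when $\G$ depends only on functions of fewer than $p$ variables, and it holds in many other cases. We show that local freeness in order $n\geq n^*$ then implies freeness on a residual set in order $n+2$. Local freeness can in turn be weakened to the injectivity of a single linear map on the symbol of $\G$: if this holds in order $n$ and the isotropy groups there have dimension at most $d$, then the action is generically free in order $n+d+2$. As the injectivity is also necessary, we obtain a criterion for eventual freeness, Corollary \ref{C:criterion}. In the presence of flexible directions, Theorems \ref{T:finite} and \ref{T:stable} give an order at which the generic isotropy group reaches its final value. Theorem \ref{T:persist} extends the persistence of freeness to the optimal range $n\geq n^*$ and to non-free actions, and Theorem \ref{T:group} carries the bound $n+d+2$ over to Lie groups.

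Examples show that the hypothesis on flexible directions cannot be dropped and that ``residual'' cannot be replaced by ``open'' in any order. The bound $n+d+2$ is attained for $d=0$ and $d=1$. For $d\geq2$ the best bound is either $n+d+1$ or $n+d+2$, and we do not decide which.

Three ingredients of the proof come from earlier work. The persistence of injectivity on the symbol is the linear algebra argument of \cite[\S5]{OP12}. The use of Baire category to produce a smooth family of isotropy elements, which is then differentiated, is found in \cite{Ad16} for locally free Lie group actions. The count of the orders at which the isotropy dimension fails to drop is modeled on the treatment of pseudo-stabilization in \cite[Chapter 5]{O95}. The new step, Proposition \ref{P:key}, varies the tangent plane of the submanifold in order to show that surviving isotropy forces a flexible direction.

Sections \ref{S:LP} and \ref{S:JB} collect what we need about Lie pseudogroups and their prolonged actions. Section \ref{S:Sy} contains the linear algebra, and section \ref{S:GI} analyzes the isotropy groups of generic jets. The main results are stated and proved in section \ref{S:OF}, which ends with the examples.

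\section{Lie Pseudogroups}\label{S:LP}

All manifolds are smooth and second countable. Let $M$ have dimension $m$, let $\D$ be the pseudogroup of its local diffeomorphisms, and let $\D^{(k)}$ be the groupoid of their $k$-jets, fibered over $M$ by the source map. A jet $j^{k+1}_z\varphi$ belongs to the \emph{prolongation} of a submanifold $\mathcal R\subset\D^{(k)}$ if the section $j^k\varphi$ meets $\mathcal R$ at $z$ and is tangent to it there. We adopt the definition used in \cite{OP12}.

\begin{definition}\label{D:Lie}
A pseudogroup $\G\subset\D$ on $M$ is a \emph{Lie pseudogroup} if there is an integer $n^*\geq1$ such that, for every $k\geq n^*$,
\begin{enumerate}
\item the $k$-jets of members of $\G$ form an embedded subbundle $\G^{(k)}\subset\D^{(k)}$;
\item a local diffeomorphism all of whose $k$-jets lie in $\G^{(k)}$ is a member of $\G$;
\item $\G^{(k+1)}$ is the prolongation of $\G^{(k)}$.
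\end{enumerate}
\end{definition}

Our arguments take place in the Lie groupoids $\G^{(k)}$, so the tameness assumption of \cite{OP12} will not be needed. We use the following standard facts about a Lie groupoid, cf.~\cite[Theorem 5.4]{MM}. The target map has constant rank on each source fiber, and the image of its differential is the tangent space to the orbit. The isotropy groups are Lie groups, and their tangent spaces are the kernels of this differential. In particular, their dimension is an upper semicontinuous function of the base point.

Fix $z\in M$ and put $T=T_zM$. Let $\G^{(k)}_z\subset\D^{(k)}_z$ be the groups of jets with source and target $z$. The \emph{linear part} of $j^k_z\varphi\in\D^{(k)}_z$ is $A=d\varphi_z\in GL(T)$. We regard $\zeta\in S^kT^*\otimes T$ both as a symmetric multilinear map and as the polynomial $\zeta(e)=\zeta(e,\dots,e)$, and we write
\[
\iota_e\zeta=\zeta(e,\cdot\,,\dots,\cdot)=k^{-1}\partial_e\zeta,\qquad e\in T.
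\]
For $k\geq2$, the kernel of $\D^{(k)}_z\to\D^{(k-1)}_z$ is the vector group of jets $\id+\zeta$, $\zeta\in S^kT^*\otimes T$, in coordinates centered at $z$. For $k\geq n^*$, the \emph{symbol}
\[
\sy_k\subset S^kT^*\otimes T
\]
is the Lie algebra of the kernel of $\G^{(k)}_z\to\D^{(k-1)}_z$. It consists of the vectors tangent to $\G^{(k)}$ at the identity jet that project to zero in $\D^{(k-1)}$. Conjugation shows that every $\sy_k$ is invariant under $d\varphi_z$ whenever $\varphi\in\G$ fixes $z$.

\begin{lemma}\label{L:symbol}
Let $k\geq n^*$.
\begin{enumerate}
\item[(a)] The kernel of $\G_z^{(k+1)}\to\G_z^{(k)}$ is $\id+\sy_{k+1}$, and
\[
\sy_{k+1}=\{\zeta\mid \iota_e\zeta\in\sy_k\text{ for all }e\in T\}.
\]
\item[(b)] The projection $\G^{(k+1)}\to\G^{(k)}$ is a surjective submersion. Hence the spaces $\sy_{k+1}$ form a vector bundle over $M$.
\end{enumerate}
\end{lemma}

\begin{proof}
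The sections $j^k(\id+\zeta)$ and $j^k\id$ agree at $z$, and their derivatives in the direction $e$ differ by $\partial_e\zeta$. The second section lies in $\G^{(k)}$. By condition (3), $\id+\zeta$ therefore belongs to $\G^{(k+1)}$ exactly when $\partial_e\zeta\in\sy_k$ for all $e$. The kernel is thus a vector space, and so coincides with its Lie algebra. This proves (a).

The projection in (b) is surjective by definition. On a source fiber it commutes with the left translations by members of $\G$, which are transitive on that fiber. So it has constant rank there, and is a submersion by Sard's theorem. Since both source maps are submersions, (b) follows.
\end{proof}

\section{Jet Bundles}\label{S:JB}

Fix $1\leq p<m$, and let $J^k$ be the bundle of $k$-jets of $p$-dimensional submanifolds of $M$, with the usual coordinates $(x^i,u^\alpha_J)$. The projection of a jet $w$ to $J^j$ is written $w^{(j)}$. A jet $z^{(k)}$, $k\geq1$, based at $z$ determines a $p$-plane $L\subset T$. We put
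\[
N=T/L,\qquad P_j=S^jL^*\otimes N,
\]
and let $\rho\colon S^jT^*\otimes T\to P_j$ be restriction to $L$ followed by reduction modulo $L$.

We recall the affine structure of the jet bundles. The kernel of $T_{z^{(k)}}J^k\to T_{z^{(k-1)}}J^{k-1}$ is $P_k$, and for $k\geq2$ the fiber of $J^k$ over $z^{(k-1)}$ is an affine space modeled on $P_k$. A jet in $\D^{(k)}_z$ that fixes $z^{(k-1)}$ acts affinely on this fiber, and the associated linear map of $P_k$ is the one induced by its linear part $A$. The jet $\id+\zeta$ acts as translation by $\rho(\zeta)$.

A jet $w=j^{k+1}_zS$ lifts each $l\in L$ to the vector $\widehat l(w)\in T_{w^{(k)}}J^k$ tangent to $j^kS$. For $k\geq1$ and $\sigma\in P_{k+1}$,
\begin{equation}\label{E:lift}
\widehat l(w+\sigma)=\widehat l(w)+\partial_l\sigma,\qquad
\varphi_*\widehat l(w)=\widehat{\varphi_*l}\,(\varphi\cdot w).
\end{equation}

For $k\geq n^*$, the pairs $(w,g)\in J^k\times\G^{(k)}$ with a common base point form a Lie groupoid $\Hh^{(k)}$ over $J^k$, with source $w$ and target $g\cdot w$. Its isotropy groups are
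\[
I(z^{(k)})=\{g\in\G_z^{(k)}\mid g\cdot z^{(k)}=z^{(k)}\}.
\]
We write $\Oo_k\subset T_{z^{(k)}}J^k$ for the tangent space to the orbit.

\begin{definition}[\cite{OP08,OP12}]
The pseudogroup $\G$ acts \emph{freely} at $z^{(k)}$ if $I(z^{(k)})$ is trivial, and \emph{locally freely} if $I(z^{(k)})$ is discrete.
\end{definition}

For $k\geq n^*$, define
\[
R_k=\rho(\sy_k)\subset P_k,\qquad W_k=P_k/R_k.
\]
These spaces depend only on $z$ and $L$; the kernel and cokernel of $\rho|_{\sy_k}$ also underlie the homological approach of \cite{KL06}. Lemma \ref{L:symbol}(a) gives
\begin{equation}\label{E:R}
\iota_lR_{k+1}\subset R_k,\qquad l\in L.
\end{equation}
An element $g\in I(z^{(k)})$ has a lift to $\G_z^{(k+1)}$, unique up to $\id+\sy_{k+1}$. Hence $I(z^{(k)})$ acts affinely on the quotient by $R_{k+1}$ of the fiber of $J^{k+1}$ over $z^{(k)}$, which is an affine space modeled on $W_{k+1}$, and
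\begin{equation}\label{E:criterion}
\text{$g$ lifts to $I(z^{(k+1)})$}\iff\text{$g$ fixes the class of $z^{(k+1)}$.}
\end{equation}

\section{Symbols}\label{S:Sy}

Both hypotheses of the main theorem concern the map $\rho$.

\begin{definition}
Let $n\geq n^*$. We call $\G$ \emph{symbolically free} at $z^{(n)}$ if $\rho\colon\sy_n\to P_n$ is injective. A vector $v\in N$ is \emph{flexible} if
\begin{equation}\label{E:flex}
S^kL^*\otimes v\subset R_k\qquad\text{for all }k\geq n^*.
\end{equation}
If only $v=0$ is flexible, then $\G$ has \emph{no flexible directions} at $z^{(n)}$.
\end{definition}

By \eqref{E:R}, it is enough to require \eqref{E:flex} for large $k$. A nonzero flexible vector forces $\dim\sy_k\geq\binom{p+k-1}{k}$ for all $k\geq n^*$, so there is none when $\dim\sy_k=o(k^{p-1})$. This growth condition is not necessary. For the transformations $u^i\mapsto u^i+\partial f/\partial x^i$, with $f(x^1,\dots,x^p)$ arbitrary and acting on graphs, $\xi^k\otimes v$ lies in $R_k$ only when $v$ is proportional to $\xi\neq0$. So there are no flexible directions when $p\geq2$.

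Symbolic freeness is an open condition, since it asks that a continuous family of linear equations have no nonzero solution. It follows from local freeness, because $\sy_n\cap\ker\rho$ lies in the Lie algebra of $I(z^{(n)})$. \emph{For the rest of this section, $\G$ is symbolically free at $z^{(n)}$, where $n\geq n^*$.} The first lemma is the argument of \cite[\S5]{OP12} in invariant form.

\begin{lemma}\label{L:inj}
For every $k\geq n$, the map $\rho$ is injective on $\sy_k$, and the projection $I(z^{(k+1)})\to I(z^{(k)})$ is injective for each $z^{(k+1)}$ over $z^{(n)}$.
\end{lemma}

\begin{proof}
Suppose that $\rho$ is injective on $\sy_k$, and let $\zeta\in\sy_{k+1}$ satisfy $\rho(\zeta)=0$. For $l\in L$ we have $\rho(\iota_l\zeta)=\iota_l\rho(\zeta)=0$, and so $\iota_l\zeta=0$. Since $k\geq1$, each $\iota_e\zeta\in\sy_k$ then vanishes on $L$, and is therefore zero. Thus $\zeta=0$, and the first claim follows by induction. By Lemma \ref{L:symbol}(a), the kernel of the projection of isotropy groups is $\id+(\sy_{k+1}\cap\ker\rho)$.
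\end{proof}

We next examine the symbols one covector at a time. Choose $\xi\in L^*$ and $l\in L$ with $\xi(l)=1$, put $H=\ker\xi$, and, for $j\geq n$, define
\[
\ty_j=\{\zeta\in\sy_j\mid\iota_h\zeta=0\text{ for all }h\in H\},\qquad
V_j=\{\zeta(l)\mid\zeta\in\ty_j\}\subset T.
\]
If $\zeta\in\ty_j$, then $\zeta|_L=\xi^j\otimes\zeta(l)$. So, by Lemma \ref{L:inj}, evaluation at $l$ is an isomorphism $\ty_j\to V_j$, and $V_j\cap L=0$. We say that $\zeta$ \emph{represents} $\zeta(l)$. If $\zeta\in\ty_{j+1}$ represents $v$, then so does $\iota_l\zeta\in\ty_j$. Hence $V_{j+1}\subset V_j$, and the formula
\[
\eps_ev=\zeta(e,l,\dots,l),\qquad\text{$\zeta$ representing $v$},
\]
defines linear maps $\eps_e\colon V_n\to T$ independently of the degree of $\zeta$. They depend linearly on $e\in T$, and $\eps_ev=\xi(e)v$ when $e\in L$.

\begin{lemma}\label{L:V}
Let $j\geq n+1$.
\begin{enumerate}
\item[(a)] $\eps_eV_j\subset V_{j-1}$, and $\eps_e\eps_{e'}=\eps_{e'}\eps_e$ on $V_j$.
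\item[(b)] $V_{j+1}=\{v\in V_j\mid\eps_ev\in V_j\text{ for all }e\in T\}$.
\item[(c)] If $\zeta\in\sy_j$ and $\rho(\zeta)\in\xi^j\otimes N$, then $\zeta\in\ty_j$.
\item[(d)] If the linear part $A$ of an element of $\G_z^{(n)}$ is the identity on $L$, then $AV_j=V_j$ and $A\eps_e=\eps_{Ae}A$.
\item[(e)] If a subspace $E\subset T$ lies in $V_j$ for all large $j$ and all choices of $\xi,l$, then $E$ projects injectively into $N$, and its image consists of flexible vectors.
\end{enumerate}
\end{lemma}

\begin{proof}
If $\zeta\in\ty_j$ represents $v$, then $\iota_e\zeta\in\ty_{j-1}$ represents $\eps_ev$, and $\eps_{e'}\eps_ev=\zeta(e,e',l,\dots,l)$. This gives (a) and one inclusion in (b).

Conversely, let $v\in V_j$, and suppose that each $\eps_ev$ is represented by some $\zeta_e\in\ty_j$, necessarily linear in $e$. By (a), the elements $\iota_{e'}\zeta_e$ and $\iota_e\zeta_{e'}$ of $\ty_{j-1}$ represent the same vector. They are therefore equal, since $j-1\geq n$. Thus $\zeta_e=\iota_e\eta$ for a symmetric tensor $\eta$, which lies in $\sy_{j+1}$ by Lemma \ref{L:symbol}(a). As $\zeta_h=0$ for $h\in H$ and $\eta(l)=\eps_lv=v$, we get $v\in V_{j+1}$.

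In (c) we have $\rho(\iota_h\zeta)=0$, and hence $\iota_h\zeta=0$, for $h\in H$. In (d), $A$ preserves $\ty_j$, and if $\zeta$ represents $v$, then $A\cdot\zeta$ represents $Av$. Finally, (e) holds because $V_j\cap L=0$ and the powers $\xi^j$ span $S^jL^*$.
\end{proof}

\begin{lemma}\label{L:W}
If $W_{n+1}=0$, then $W_j=0$ for all $j>n$, and every vector in $N$ is flexible. If $W_{n+1}\neq0$, then $W_j\neq0$ for all $j>n$.
\end{lemma}

\begin{proof}
If $W_{n+1}=0$, then $V_{n+1}$ is a complement to $L$ by Lemma \ref{L:V}(c), and so $V_n=V_{n+1}$. By (a) and (b), $V_{j-1}=V_j$ implies $V_j=V_{j+1}$. Hence $\xi^j\otimes N\subset R_j$ for all $j>n$ and all $\xi$. The second claim follows from \eqref{E:R}, since $\iota_l\colon P_{j+1}\to P_j$ is onto for $l\neq0$.
\end{proof}

\begin{lemma}\label{L:sign}
Suppose $W_{n+1}\neq0$, and let $A$ be the linear part of an element of $I(z^{(n)})$. If $A$ acts trivially on $W_i$ and $W_k$, where $n<i<k$, then $A|_L=\pm1$. If $k=i+1$, then $A|_L=1$.
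\end{lemma}

\begin{proof}
The dual $W_j^*$ is the annihilator of $R_j$ in $S^jL\otimes N^*$, and $L\cdot W_j^*\subset W_{j+1}^*$ by \eqref{E:R}. Take $0\neq\omega\in W_i^*$. For every $l\in L$, the map $A$ fixes both $\omega$ and $l^{k-i}\omega$. The module $S(L)\otimes N^*$ is torsion free, so $(Al)^{k-i}=l^{k-i}$. Thus $Al=\pm l$ for every $l$, with the plus sign if $k-i=1$.
\end{proof}

The last lemma of this section is needed only for Theorem \ref{T:finite}.

\begin{lemma}\label{L:finite}
Suppose $W_{n+1}\neq0$. Let $A$ be the linear part of an element of finite order in $I(z^{(n)})$, and suppose that $A$ acts trivially on $W_{n+1}$ and $W_{n+2}$. Then $(A-1)T$ projects injectively onto a space of flexible vectors, and $A$ acts trivially on $W_j$ for all $j>n$.
\end{lemma}

\begin{proof}
By Lemma \ref{L:sign}, $A|_L=1$. Put $B=A-1$ and $E=BT$. Since $A$ is semisimple, $BE=E$. Fix $\xi,l$. The triviality on $W_{n+2}$ and Lemma \ref{L:V}(c) give $E\subset V_{n+2}+L$. Applying $B$, we get $E\subset V_{n+2}$.

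Suppose that $E\subset V_j$, where $j\geq n+2$. Lemma \ref{L:V}(d) can be rewritten as
\begin{equation}\label{E:comm}
\eps_{Be}v+\eps_{Ae}Bv=B\eps_ev\in E.
\end{equation}
Since $Bv\in V_j$, this shows that $\eps_{Be}V_{j-1}\subset V_{j-1}$. For $v\in V_j$, we then have $\eps_{Be}v\in V_{j-1}$ and $\eps_{e'}\eps_{Be}v=\eps_{Be}\eps_{e'}v\in V_{j-1}$ for all $e'$. So $\eps_{Be}v\in V_j$ by Lemma \ref{L:V}(b). Now \eqref{E:comm} gives $\eps_{Ae}Bv\in V_j$ for all $e$, whence $Bv\in V_{j+1}$. Thus $E=BE\subset V_{j+1}$.

Lemma \ref{L:V}(e) yields the first claim. The second follows because $(A-1)P_j$ is the image of $S^jL^*\otimes E$ in $P_j$.
\end{proof}

\section{Generic Isotropy}\label{S:GI}

In this section, all jets lie over an open subset of $J^n$, $n\geq n^*$, on which $\G$ is symbolically free.

\begin{definition}
An \emph{isotropy section} is a smooth map $w\mapsto\gamma(w)\in I(w)$ defined on an open subset of $J^k$. An element $g\in I(z^{(k)})$ is \emph{extendable} if $g=\gamma(z^{(k)})$ for some isotropy section $\gamma$. An order $j>n$ is \emph{stationary} at a jet $w$ of order at least $j$ if $\dim I(w^{(j)})=\dim I(w^{(j-1)})$.
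\end{definition}

The projection of an extendable element to an order $j\geq n$ is extendable, as one sees by composing $\gamma$ with a local section of $J^k\to J^j$.

\begin{lemma}\label{L:Baire}
Let $\U\subset J^k$ be an open set on which $\dim I$ is constant. Then
\[
\I=\{(w,g)\mid w\in\U,\ g\in I(w)\text{ extendable}\}
\]
is a submanifold of $\Hh^{(k)}$, and is open in $\{(w,g)\mid w\in\U,\ g\in I(w)\}$. For all $w$ in a residual subset of $\U$, every element of $I(w)$ is extendable.
\end{lemma}

\begin{proof}
The differential of $\Psi(w,g)=(w,g\cdot w)$ has a kernel of dimension $\dim I(w)$, so $\Psi$ has locally constant rank over $\U$. Cover $\Hh^{(k)}|_\U$ by countably many open sets $Q$ on which $\Psi$ is a submersion onto an embedded submanifold $\Sigma_Q\subset J^k\times J^k$. The set $C_Q=\{w\mid(w,w)\in\Sigma_Q\}$ is locally closed.

Let $(w,g)\in Q$, with $g\in I(w)$. If $g$ is extendable, then $w$ is an interior point of $C_Q$. Conversely, if $w$ is an interior point, then the diagonal map, followed by a local section of $\Psi\colon Q\to\Sigma_Q$ through $(w,g)$, is an isotropy section. Thus $\I\cap Q$ is the inverse image under this submersion of the diagonal over $\operatorname{int}C_Q$, which proves the first two claims. The last holds for every $w$ outside the nowhere dense sets $C_Q\setminus\operatorname{int}C_Q$.
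\end{proof}

\begin{lemma}\label{L:orbit}
Let $k>n$, and let $g=j^k_z\varphi\in I(z^{(k)})$ be extendable, where $\varphi\in\G$. Then
\begin{equation}\label{E:orbit}
\varphi_*Y-Y\in\Oo_k\qquad\text{for all }Y\in T_{z^{(k)}}J^k.
\end{equation}
If $k$ is stationary at $z^{(k)}$, then $\Oo_k\cap P_k=R_k$, and the linear part of $g$ acts trivially on $W_k$.
\end{lemma}

\begin{proof}
Let $\gamma$ be an isotropy section through $g$. The sections $w\mapsto(w,j^k\varphi)$ and $w\mapsto(w,\gamma(w))$ of $\Hh^{(k)}$ agree at $z^{(k)}$. The difference of their derivatives along $Y$ is tangent to the source fiber, and the target map sends it to $\varphi_*Y-Y$. This proves \eqref{E:orbit}.

Clearly $R_k\subset\Oo_k\cap P_k$. Conversely, a vector in $\Oo_k\cap P_k$ is the image of a vector $\eta$ tangent to the source fiber of $\G^{(k)}$ at the identity, whose projection to order $k-1$ lies in the Lie algebra of $I(z^{(k-1)})$. By Lemma \ref{L:inj} and stationarity, this algebra is the image of the Lie algebra of $I(z^{(k)})$. After subtracting an element of the latter, we have $\eta\in\sy_k$, and the given vector is $\rho(\eta)\in R_k$. The last claim is \eqref{E:orbit} for $Y\in P_k$.
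\end{proof}

We now show that equations satisfied by the extendable elements may be differentiated. Let $\U$ and $\I$ be as in Lemma \ref{L:Baire}. Consider a locally defined smooth function $F(w,h)$ of a jet $w\in J^r$, $r\geq k$, lying over $\U$, and of a jet $h\in\D^{(j)}$, $j\leq k$, with the same base point. We call $j$ the \emph{group order} of $F$, and say that $F$ \emph{vanishes on $\I$} if $F(w,g^{(j)})=0$ whenever $(w^{(k)},g)\in\I$.

\begin{lemma}\label{L:diff}
Suppose that $k$ is stationary on $\U$, and that $F$ has group order $j\leq k-1$ and vanishes on $\I$. Let $(z^{(k)},j^k_z\varphi)\in\I$, where $\varphi\in\G$, and let $Y\in T_{z^{(r)}}J^r$ be a vector whose projection $Y'$ to $J^{k-1}$ is fixed by $\varphi_*$. Then $Y$ annihilates the function $w\mapsto F(w,j^j\varphi)$.
\end{lemma}

\begin{proof}
We may take $j=k-1$. Let $\gamma$ be an isotropy section through $g=j^k_z\varphi$, and put
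\[
a(w)=(w,j^{k-1}\varphi),\qquad b(w)=\bigl(w,\gamma(w^{(k)})^{(k-1)}\bigr).
\]
The vector $\eta=a_*Y-b_*Y$ is tangent to the source fiber of $\G^{(k-1)}$ at $g^{(k-1)}$. The map $(w,h)\mapsto h\cdot w^{(k-1)}$ sends it to $\varphi_*Y'-Y'=0$, so $\eta$ is tangent to $I(z^{(k-1)})$. By Lemma \ref{L:inj} and stationarity, $\eta$ is the projection of the velocity of a curve in $I(z^{(k)})$ through $g$. Near $g$ this curve consists of extendable elements, by Lemma \ref{L:Baire}, and so $dF(\eta)=0$. Since $F\circ b=0$, we conclude that $dF(a_*Y)=0$.
\end{proof}

\begin{proposition}\label{P:key}
Let $n<i<k$, and let $\U\subset J^k$ be an open set on which $\dim I$ is constant, $W_{n+1}\neq0$, and the orders $i$ and $k$ are stationary.
\begin{enumerate}
\item[(a)] The linear part of every extendable element over $\U$ is the identity on $L$.
\item[(b)] If $\G$ has no flexible directions on $\U$, then every extendable element over $\U$ is an identity jet.
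\end{enumerate}
\end{proposition}

\begin{proof}
(a) By Lemmas \ref{L:orbit} and \ref{L:sign}, the linear part restricts to $\pm1$ on $L$. Suppose that the sign is negative for an isotropy section $\gamma$ at $z^{(k)}$, and hence at all nearby jets $w$. Let $w$ lie over $z^{(i)}$, and let $0\neq l\in L$. By \eqref{E:lift}, a member of $\G$ representing $\gamma(w)$ sends $\widehat l(w^{(i+1)})$ to its negative. So $\widehat l(w^{(i+1)})\in\Oo_i$, by \eqref{E:orbit} in order $i$. The jets $w^{(i+1)}$ fill an open subset of the fiber over $z^{(i)}$. Taking differences, we find that
\[
P_i=\partial_lP_{i+1}\subset\Oo_i\cap P_i=R_i,
\]
contrary to Lemma \ref{L:W}.

(b) For $w\in\U$, let $E(w)\subset T$ be the span of the images of the maps $B=A-1$, where $A$ runs over the linear parts of the extendable elements of $I(w)$. Steps 1--3 show that $E=0$, and Step 4 completes the proof.

The spaces $E(w)$ are spanned by smooth local sections. Their dimension is therefore lower semicontinuous, and on a dense open set it is locally constant and $E$ is a smooth vector bundle. So it suffices to prove that $E=0$ on a small coordinate box in this set. Use the coordinates $z=(x,u)$ to identify the tangent spaces of $M$ with $\R^m$, choose a fixed subspace $C$ complementary to all the $E(w)$, and let $\theta(w)$ be the projection onto $C$ with kernel $E(w)$.

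\smallskip
\emph{Step 1: Perturbing the submanifold.}
By (a) and \eqref{E:lift}, Lemma \ref{L:diff} applies to the vectors $Y=\widehat l(w)$, $w\in J^{r+1}$. Thus, if a function of group order $j<k$ vanishes on $\I$, so do its total derivatives with respect to $x^1,\dots,x^p$, which have group order $j+1$. We apply this repeatedly to the functions $\varphi(z)-z$ and $\theta(w)(d\varphi_z-1)$, of group orders $0$ and $1$.

To state the outcome, take $(w,g)\in\I$ over the box. After a translation, and after subtracting a linear function of $x$ from $u$, we may assume that $w$ is based at the origin and $L=\{u=0\}$. This change does not affect the operators $\partial/\partial u^\alpha_J$ with $|J|\geq1$. Let $f(x)=(x,u(x))$ parametrize a submanifold $S$ with $k$-jet $w$, and let $\varphi$ be any local diffeomorphism with $k$-jet $g$. Then
\begin{align}
\varphi(f(x))-f(x)&=O(|x|^{k+1}),\label{E:T0}\\
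\theta(j^k_{f(x)}S)\,(d\varphi_{f(x)}-1)&=O(|x|^k).\label{E:T1}
\end{align}

Let $\sigma(x)$ be a homogeneous polynomial of degree $k$ with values in the subspace $\{x=0\}\cong N$. By Lemma \ref{L:orbit}, there is $\zeta\in\sy_k$ with $\rho(\zeta)=-B\sigma\bmod L$. The $k$-jet of $\varphi_t=(\id+t\zeta)\circ\varphi$ then belongs to $\G^{(k)}_z$ and fixes $w+t\sigma$, which is the jet of the submanifold parametrized by $f_t=f+t\sigma$. For small $t$ it is extendable, by Lemma \ref{L:Baire}. So \eqref{E:T0} and \eqref{E:T1} hold for $\varphi_t$ and $f_t$, and we may differentiate their Taylor coefficients at $t=0$. The first equation gives
\begin{equation}\label{E:V0}
\zeta|_L=-B\sigma,
\end{equation}
now as an identity of $T$-valued polynomials. The second gives
\begin{equation}\label{E:V1}
\begin{split}
\sum_{\alpha,\,|J|\leq k}\partial_J\sigma^\alpha(x)\,
\frac{\partial\theta}{\partial u^\alpha_J}(j^k_{f(x)}S)\,&(d\varphi_{f(x)}-1)\\
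&=-\theta(w)\,d\zeta_{(x,0)}\,A+O(|x|^k).
\end{split}
\end{equation}

\smallskip
\emph{Step 2: $E$ depends only on the first order jet.}
Suppose that, throughout the box, $\theta$ depends only on the jet coordinates of order at most $r$, where $2\leq r\leq k$. The right hand side of \eqref{E:V1} is $O(|x|^{k-1})$. Hence the terms of degree $k-r$ on the left vanish:
\[
\sum_{\alpha,\,|J|=r}\partial_J\sigma^\alpha(x)\,\frac{\partial\theta}{\partial u^\alpha_J}(w)\,B=0.
\]
At a fixed $x\neq0$, the derivatives of order $r$ of $\sigma$ can be prescribed arbitrarily. So each $\partial\theta/\partial u^\alpha_J$ with $|J|=r$ annihilates the image of every $B$, and therefore $E(w)$. It also annihilates $C$, on which $\theta$ is constant, and so it is zero. By descending induction on $r$, we obtain $\theta=\theta(z,L)$. The terms of degree $k-1$ in \eqref{E:V1} now read
\begin{equation}\label{E:V2}
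\sum_{\alpha,\,|J|=1}\partial_J\sigma^\alpha(x)\,\frac{\partial\theta}{\partial u^\alpha_J}(w)\,B=-\theta(w)\,d\zeta_{(x,0)}\,A.
\end{equation}

\smallskip
\emph{Step 3: Tilting the tangent plane.}
We prove by induction on $j\geq k$ that $E\subset V_j$ at every point of the box and for every choice of $\xi,l$. Take $\sigma=\xi^k\otimes e$, with $e\in\{x=0\}$. By \eqref{E:V0} and Lemma \ref{L:V}(c), the corresponding $\zeta$ lies in $\ty_k$ and represents $-Be$. Since $BL=0$, this proves the case $j=k$.

Keeping the base point fixed, consider the planes
\[
L_t=H\oplus\R(l+te),\qquad H=\ker\xi,
\]
which are the graphs of $t\,\xi\otimes e$. A dot will denote the derivative at $t=0$. We evaluate \eqref{E:V2} at $x=l$ and cancel the factor $k$, to find
\begin{equation}\label{E:tilt}
\dot\theta\,Be'=\theta\,\eps_{Ae'}Be,\qquad e'\in T.
\end{equation}

Assume the assertion for some $j\geq k$, and consider the curve
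\[
v(t)=(1-\theta(L_t))Be'\in E(L_t),\qquad v(0)=Be'.
\]
We compute $\dot v$ modulo $V_j$ in two ways. Since $\theta-1$ has image $E\subset V_j$, equation \eqref{E:tilt} gives $\dot v\equiv-\eps_{Ae'}Be$. On the other hand, $\ty_j$ depends only on $H$, and so is the same space for all the planes $L_t$. By the induction hypothesis at $L_t$, we have $v(t)=\eta_t(l+te)$ for some $\eta_t\in\ty_j$. Evaluation at $l+te$ is injective on $\ty_j$, so $\eta_t$ depends smoothly on $t$, and
\[
\dot v=\dot\eta(l)+j\,\eps_eBe'\equiv j\,\eps_eBe'.
\]
Thus the bilinear map $\beta\colon T\times T\to T/V_j$ given by $\beta(e,e')=\eps_eBe'+V_j$ satisfies
\begin{equation}\label{E:beta}
\beta(Ae',e)=-j\,\beta(e,e').
\end{equation}
We derived this for $e\in\{x=0\}$. Both sides vanish for $e\in L$, so it holds for all $e$ and $e'$.

Two applications of \eqref{E:beta} give $\beta(Ae,Ae')=j^2\beta(e,e')$. But Lemma \ref{L:V}(d) gives $\eps_{Ae}BAe'=A\,\eps_eBe'$, and $A$ acts trivially on $T/V_j$, because $BT\subset V_j$. So we also have $\beta(Ae,Ae')=\beta(e,e')$. Since $j^2\neq1$, it follows that $\beta=0$. By Lemma \ref{L:V}(b), $Be'\in V_{j+1}$, and the induction is complete.

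There are no flexible directions, so Lemma \ref{L:V}(e) shows that $E=0$ on the box. Consequently $E=0$ on all of $\U$.

\smallskip
\emph{Step 4: The higher derivatives.}
Equations \eqref{E:T0} and \eqref{E:T1} now hold at every point of $\I$, with $\theta=1$. Any vector $Y'$ tangent to $J^{k-1}$ at $w^{(k-1)}$ is the velocity of the jets, at the parameter value $x=0$, of the submanifolds parametrized by $f+t\chi$, for some $\R^m$-valued function $\chi(x)$. By \eqref{E:T0} and \eqref{E:T1}, the maps $\varphi\circ(f+t\chi)$ and $f+t\chi$ have the same $(k-1)$-jet at $x=0$, modulo $t^2$. Hence $\varphi_*Y'=Y'$.

So Lemma \ref{L:diff} applies to every vector $Y$. Consequently, if a function on $\D^{(j)}$, $j<k$, vanishes on $\I$, then so do its total derivatives with respect to all $m$ coordinates of $M$. Starting from $\varphi(z)-z$ and differentiating $k$ times, we find that $j^k_z\varphi=j^k_z\id$ on $\I$.
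\end{proof}

\section{Onset of Freeness}\label{S:OF}

We can now state and prove the main results. The first sharpens the two persistence theorems of \cite{OP12}.

\begin{theorem}\label{T:persist}
Suppose $\G$ is symbolically free at $z^{(n)}$, where $n\geq n^*$. Then $I(z^{(k)})\to I(z^{(n)})$ is injective for every $z^{(k)}$ over $z^{(n)}$. In particular, both local freeness and freeness persist from every order $n\geq n^*$.
\end{theorem}

\begin{proof}
The first claim follows by iterating Lemma \ref{L:inj}. For the second, recall that local freeness implies symbolic freeness.
\end{proof}

\begin{theorem}\label{T:onset}
Let $\V\subset J^n$ be open, where $n\geq n^*$. Suppose that, at every jet in $\V$, the pseudogroup $\G$ is symbolically free, has no flexible directions, and has an isotropy group of dimension at most $d$. Then $\G$ acts freely on a residual subset of the part of $J^{n+d+2}$ that lies over $\V$.

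In particular, if $\G$ acts locally freely and without flexible directions on $\V$, then it acts freely on a residual subset of the part of $J^{n+2}$ that lies over $\V$.
\end{theorem}

\begin{proof}
Put $\nu=n+d+2$. Call a jet $z^{(\nu)}$ over $\V$ \emph{generic} if, for $n\leq j\leq\nu$, the function $\dim I$ is constant near $z^{(j)}$ and every element of $I(z^{(j)})$ is extendable. By semicontinuity, Lemma \ref{L:Baire}, and the openness of the jet projections, the generic jets form a residual set. At such a jet, Lemma \ref{L:inj} gives
\[
d\geq\dim I(z^{(n)})\geq\dim I(z^{(n+1)})\geq\dots\geq\dim I(z^{(\nu)})\geq0.
\]
At least two of the $d+2$ orders $n+1,\dots,\nu$ are therefore stationary, say $i<k$, and they remain so near $z^{(k)}$. By Lemma \ref{L:W}, $W_{n+1}\neq0$ on $\V$. Proposition \ref{P:key}(b) now shows that $I(z^{(k)})$ is trivial, and hence so is $I(z^{(\nu)})$.
\end{proof}

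\emph{Remark}: In the analytic category, the non-generic jets lie in countably many proper local analytic subsets, so the action is also free almost everywhere. If $M$ and $\G^{(\nu)}$ are semialgebraic, then so is the set of non-free jets, and the action is free on a dense open subset of the part of $J^\nu$ over $\V$.

\begin{corollary}\label{C:criterion}
Suppose $\G$ has no flexible directions at any jet, as is the case when $\dim\sy_k=o(k^{p-1})$ at each point. Then the following are equivalent:
\begin{enumerate}
\item for some $n\geq n^*$ and some $p$-plane $L$, the map $\rho\colon\sy_n\to S^nL^*\otimes T/L$ is injective;
\item $\G$ acts locally freely at some jet of order at least $n^*$;
\item $\G$ acts freely on a residual subset of a nonempty open subset of $J^k$, for some $k\geq n^*$.
\end{enumerate}
\end{corollary}

\begin{proof}
Clearly (3) implies (2), and (2) implies (1). If (1) holds at one jet, then it holds in a neighborhood on which $\dim I$ is bounded, and Theorem \ref{T:onset} gives (3).
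\end{proof}

The next two theorems allow flexible directions. The first applies over every individual jet with finite isotropy. This includes all locally free jets when the groups $\G^{(n)}_z$ are algebraic.

\begin{theorem}\label{T:finite}
Suppose $\Gamma=I(z^{(n)})$ is finite, where $n\geq n^*$, and let $\Gamma_\infty$ be the kernel of its linear action on $W_{n+1}\oplus W_{n+2}$. Then the image of $I(z^{(k)})$ in $\Gamma$ contains $\Gamma_\infty$ for every $z^{(k)}$ over $z^{(n)}$. It equals $\Gamma_\infty$ whenever $k\geq n+2$ and $z^{(n+2)}$ lies in a certain dense open subset of the fiber over $z^{(n)}$. If there are no flexible directions at $z^{(n)}$, then $\Gamma_\infty$ is trivial.
\end{theorem}

Thus, if $\G$ acts freely at even one jet above $z^{(n)}$, of whatever order, then it acts freely on a dense open set of the $(n+2)$-jets above $z^{(n)}$.

\begin{proof}
By Theorem \ref{T:persist}, all the isotropy groups above $z^{(n)}$ are finite. Let $g\in I(z^{(k)})$ project into $\Gamma_\infty$. By Lemmas \ref{L:W} and \ref{L:finite}, its linear part acts trivially on $W_{k+1}$. So $g$ acts on the affine space in \eqref{E:criterion} by a translation of finite order, that is, trivially, and it lifts to every $z^{(k+1)}$ over $z^{(k)}$. The first claim follows by induction.

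For the second, it suffices to show that, for each $g\in\Gamma\setminus\Gamma_\infty$, the set $X_g$ of $(n+2)$-jets to whose isotropy groups $g$ lifts is nowhere dense in the fiber. If $g$ acts nontrivially on $W_{n+1}$, then, by \eqref{E:criterion}, $X_g$ lies over a proper affine subspace of the fiber of $J^{n+1}$. Otherwise $g$ lifts, as above, to every $w\in J^{n+1}$ over $z^{(n)}$. The lift is $(\id-\zeta(w))\tilde g$, where $\tilde g\in\G^{(n+1)}_z$ is a fixed jet over $g$ and $\rho(\zeta(w))=\tilde g\cdot w-w$, so it depends continuously on $w$. By Lemma \ref{L:symbol}(b) and \eqref{E:criterion}, $X_g$ is closed. Since $g$ now acts nontrivially on $W_{n+2}$, the set $X_g$ meets the fiber over each $w$ in a proper, possibly empty, affine subspace. So it is nowhere dense.

If there are no flexible directions, then Lemmas \ref{L:W} and \ref{L:finite} show that the elements of $\Gamma_\infty$ have linear part $1$. They are trivial because the kernel of $\D_z^{(n)}\to GL(T)$ is torsion free.
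\end{proof}

For infinite isotropy groups one more condition is needed:
\begin{equation}\label{E:gen}
R_{j+1}=\{\sigma\in P_{j+1}\mid\iota_l\sigma\in R_j\text{ for all }l\in L\},\qquad j\geq n+2.
\end{equation}
It says that the submodule $\bigoplus_{j>n}W_j^*$ of $S(L)\otimes N^*$ is generated in degrees at most $n+2$. On a connected open set where $\G$ is symbolically free, this can always be arranged by increasing $n$. Indeed, the Hilbert function of the submodule is constant there, by Lemmas \ref{L:symbol}(b) and \ref{L:inj}. By Macaulay's theorem for modules, \cite{Hu}, the submodule needs no more generators in any degree than the lexicographic submodule with the same Hilbert function.

\begin{theorem}\label{T:stable}
Let $\V\subset J^n$ be open, where $n\geq n^*$. Suppose that, on $\V$, the pseudogroup $\G$ is symbolically free, satisfies \eqref{E:gen}, and has isotropy groups of dimension at most $d$. Then, for a residual set of jets $z^{(n+d+2)}$ over $\V$, the isotropy group of every jet above $z^{(n+d+2)}$ projects isomorphically onto $I(z^{(n+d+2)})$.
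\end{theorem}

\begin{proof}
Take a generic jet and stationary orders $i<k$, as in the proof of Theorem \ref{T:onset}. If $W_{n+1}=0$ there, the claim follows from Lemma \ref{L:W} and \eqref{E:criterion}. Otherwise Proposition \ref{P:key}(a) applies on a neighborhood $\U$ of $z^{(k)}$. We show by induction on $j\geq k$ that, for every $w\in J^j$ over $\U$, the order $j$ is stationary at $w$, and each extendable element of $I(w^{(k)})$ lifts to an extendable element of $I(w)$. Together with Theorem \ref{T:persist}, this proves the result.

Let $\gamma$ be an isotropy section of order $j$ over $\U$. By Lemma \ref{L:symbol}(b), we can choose, locally and smoothly in $w\in J^{j+1}$, a jet $\tilde\gamma(w)\in\G^{(j+1)}$ over $\gamma(w^{(j)})$. Put $c(w)=\tilde\gamma(w)\cdot w-w\in P_{j+1}$. The linear part of $\gamma$ is the identity on $L$, so \eqref{E:lift} and Lemma \ref{L:orbit} give
\[
\partial_lc(w)\in\Oo_j\cap P_j=R_j,\qquad l\in L.
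\]
By \eqref{E:gen}, $c(w)=\rho(\zeta(w))$ for a unique $\zeta(w)\in\sy_{j+1}$, which is smooth in $w$. Then $(\id-\zeta)\tilde\gamma$ is an isotropy section that lifts $\gamma$. The extendable elements contain a neighborhood of the identity in $I(w^{(k)})$, so the dimension does not drop, and $j+1$ is stationary.
\end{proof}

For Lie groups, with freeness in the classical sense, the same method gives the following. As recalled in the introduction, generic freeness in some order is due to \cite{AO,Ad16}; the point here is the bound.

\begin{theorem}\label{T:group}
Let a Lie group $G$ act smoothly on $M$, with only the identity fixing a nonempty open set pointwise. If the stabilizers have dimension at most $d$ on an open set $\V\subset J^n$, where $n\geq0$, then $G$ acts freely on a residual subset of the part of $J^{n+d+2}$ that lies over $\V$. In particular, if $\dim G\geq1$, then $G$ acts freely on a residual subset of $J^{\dim G+1}$.
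\end{theorem}

\begin{proof}
We repeat section \ref{S:GI} for the groupoid $J^k\times G$, with $I(w)$ the stabilizer, $\sy_k=R_k=0$, and $W_k=P_k$ for $k\geq1$. The stabilizers are nested, which replaces Lemma \ref{L:inj}. The proofs of Lemmas \ref{L:sign}, \ref{L:Baire}, \ref{L:orbit} and Proposition \ref{P:key}(a) are unchanged, and that of Lemma \ref{L:diff} applies to all functions on $J^r\times G$.

In Step 1 we have $\zeta=0$, so \eqref{E:V0} gives $E=0$ at once. As in Step 4, Lemma \ref{L:diff} then applies to every $Y\in T_wJ^k$. This says that all the vectors $(Y,0)$ are tangent to the submanifold $\I\subset J^k\times G$. An extendable element $g\in I(w)$ therefore fixes a neighborhood of $w$, and hence an open subset of $M$. So $g$ is the identity, and the count in the proof of Theorem \ref{T:onset} gives the first claim. For the second, take $n=0$ and $d=\dim G-1$, and let $\V$ be the dense open set of points that are not fixed by the identity component of $G$.
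\end{proof}

We end with examples that mark the limits of these theorems. In each of them, $\G$ consists of the local diffeomorphisms that are locally of the stated form.

\begin{example}[The range $n\geq n^*$]
The maps $(x,u)\mapsto(x+\kappa u^r,u)$, where $\kappa\in\Z$ and $r\geq2$ is fixed, form a Lie pseudogroup with $n^*=r$. The isotropy group of the $(r-1)$-jet of the $x$-axis is trivial, while that of its $r$-jet is $\Z$. So Theorem \ref{T:persist} fails for $n=n^*-1$.
\end{example}

\begin{example}[The order $n+d+2$]
The following three actions on curves have $\sy_2=0$, and hence no flexible directions. The full Euclidean group of the plane has $n^*=1$ and is locally free on $J^1$, but every $2$-jet is fixed by the reflection in its normal line. The affine maps of the plane with determinant $\pm1$ have $n^*=2$, and $d=1$ at the $2$-jets that are not inflectional. Every $4$-jet above these is equivalent to that of a curve $u=x^2+cx^4$, which is fixed by $x\mapsto-x$. Thus Theorem \ref{T:onset} is sharp for $d=0$ and $d=1$.

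For arbitrary $d$, let $(y,v)\mapsto(y,\pm v+a(y))$ act on $\R^{d+2}\times\R$, where $a$ is an affine function. Here we take $n=n^*=2$, and generic $2$-jets have isotropy of dimension $d$. A generic jet of order $n+d$ is equivalent to one with $v=0$, which is fixed by $v\mapsto-v$. So the bound cannot be less than $n+d+1$.

The Lie group $(x,u)\mapsto(\pm x+a,\pm u+b(x))$, where $b$ is a polynomial of degree at most $n$, is locally free on the $n$-jets of graphs. Each $(n+1)$-jet of a graph is equivalent to that of $u=cx^{n+1}$, which is fixed by $(x,u)\mapsto(-x,(-1)^{n+1}u)$. So, for $d=0$, Theorem \ref{T:group} is sharp for every $n$.
\end{example}

\begin{example}[Flexible directions]
The pseudogroup $(x,u)\mapsto(x,\pm u+f(x))$, with $f$ arbitrary, has $n^*=1$. At every jet of a graph of order at least one, its isotropy group has two elements. Thus a locally free action with a flexible direction need never become free.
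\end{example}

\begin{example}[Residual versus open]
Let $\lambda_1,\lambda_2,\dots$ freely generate a free subgroup of $SL(2,\Z)$, and let $f_1,f_2,\dots$ enumerate the polynomial maps $\R^p\to\R^2$ with rational coefficients. Consider the group generated by the maps
\[
\varphi_i(x,u)=\bigl(x,\ \lambda_i(u-f_i(x))+f_i(x)\bigr).
\]
Its elements are distinguished by their derivatives with respect to $u$, which are constant integer matrices. So $\G^{(k)}$, $k\geq1$, is a locally finite disjoint union of holonomic sections. We obtain an analytic Lie pseudogroup with $n^*=1$ and zero symbols, which is locally free everywhere. But $\varphi_i$ fixes the graph of $f_i$ pointwise, so the non-free jets are dense in $J^k$ for every $k\geq1$.
\end{example}

\begin{example}[Late disappearance of isotropy]
Fix $r\geq1$. On the space with coordinates $(x,y,u^1,\dots,u^r,v^0,\dots,v^r)$, consider the maps that fix $x,y$, add $\phi_i(x,y)$ to $u^i$, and add $\psi_i(x,y)$ to $v^i$, subject to
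\begin{gather}
\partial_y\psi_0=0,\qquad\partial_y\psi_i=\partial_x\psi_{i-1},\qquad\partial_y\phi_i=\phi_{i-1},\qquad1\leq i\leq r,\label{E:ex1}\\
\partial_x\psi_r=\phi_r,\label{E:ex2}
\end{gather}
where $\phi_0=\kappa\in\Z$ is a constant. The solutions of \eqref{E:ex1} are polynomial in $y$, and are determined by $\kappa$ and arbitrary data on a line $y=y_0$. They satisfy \eqref{E:ex2} exactly when the data obey the ordinary differential equations
\[
\partial_x^{j+1}\psi_{r-j}=\phi_{r-j},\qquad0\leq j\leq r.
\]
A $k$-jet satisfying the prolonged system is determined by $\kappa$ and its pure $x$-derivatives, which obey these equations and their derivatives up to total order $k$. It is therefore the jet of a solution, and $n^*=1$.

Take a curve parametrized by $x$, and put $\eta=y-y(x)$. In the coordinates $(x,\eta)$, system \eqref{E:ex1} is triangular in the $\eta$-derivatives and can be solved for them. So a $k$-jet that satisfies the prolongation of \eqref{E:ex1} and vanishes to order $k$ along the curve must be the jet of
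\[
\phi_i=\kappa\,\eta^i/i!,\qquad\psi_i=0.
\]
This jet satisfies the prolongation of \eqref{E:ex2} if and only if $\kappa=0$ or $k\leq r$. The isotropy group is thus $\Z$ in the orders $1,\dots,r$, and trivial from order $r+1$ on. Hence neither the finiteness hypothesis in Theorem \ref{T:finite} nor condition \eqref{E:gen} in Theorem \ref{T:stable} can be omitted. In the presence of flexible directions, the order of freeness is not bounded by any function of $n$ and $d$.
\end{example}

\end{document}
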